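\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary proofs of density for polynomial maps]
{Elementary proofs of density for values\\ of generic polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Gorodnik and Nevo proved that for a generic indefinite ternary form $Q$,
the inequality $|Q(x)-\xi|<\varepsilon$ has an integral solution of the optimal
size $\varepsilon^{-1-o(1)}$. We give a one-page proof, valid in any number
$n\ge3$ of variables, by completing the square and applying Chebyshev's
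inequality on a torus. It uses neither the space of lattices nor Rogers'
formula. We also reprove their two general density theorems for polynomial maps
on homogeneous varieties, without automorphic representations or decay of matrix
coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}
This paper concerns the rate at which the values of a generic polynomial map $F$
at integral points become dense. Given a target $\xi$ and an exponent
$\kappa>0$, one asks whether
\begin{equation}\label{eq:main}
\|F(x)-\xi\|<\varepsilon,\quad \|x\|<\varepsilon^{-\kappa}
\end{equation}
has an integral solution for every sufficiently small $\varepsilon$. Here
$\|\cdot\|$ is the maximum norm. Ghosh, Gorodnik and Nevo \cite{GGN} found the
optimal exponent for ternary quadratic forms. They also showed that some
exponent works for a large class of maps invariant under a semisimple group. We
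give simpler proofs of both results.

\subsection{Quadratic forms}
By Margulis' solution of the Oppenheim conjecture, an irrational non-degenerate
indefinite quadratic form in $n\ge3$ variables takes a dense set of values on
$\Z^n$. For generic forms, the pigeonhole heuristics of \cite{GGN} predict that
\eqref{eq:main} is solvable when $\kappa>1/(n-2)$.

The case $n=3$ is \cite[Theorem 1.2]{GGN}. Its proof uses temperedness of a
representation of $\operatorname{SO}(2,1)$, an effective mean ergodic theorem
and, for $\xi=0$, reduction theory. Related results appear in \cite{Bo,GK}. A
simpler approach, valid for all $n\ge3$, was found by Athreya and Margulis
\cite{AM} for $\xi=0$, and extended by Kelmer and Yu \cite{KY} and by Kleinbock
and Skenderi \cite{KS1,KS2}. It is the simplest we know of. It rests on Siegel's
mean value theorem and Rogers' second moment formula \cite{Ro} for the space of
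lattices, together with volume estimates for regions between quadrics. Our proof
needs none of these.

Let $\mathcal Q(p,q;\ell)$ be the manifold of real quadratic forms of signature
$(p,q)$ and discriminant $\ell\ne0$, with its Lebesgue measure class.

\begin{Theorem}\label{th:quad}
Let $p,q\ge1$, $n=p+q\ge3$, $\xi\in\R$ and $\kappa>1/(n-2)$. For almost every
$Q\in\mathcal Q(p,q;\ell)$ there is $\varepsilon_0>0$ such that
$$
|Q(x)-\xi|<\varepsilon,\quad \|x\|<\varepsilon^{-\kappa}
\quad\text{with $x\in\Z^n\setminus\{0\}$}
$$
is solvable whenever $0<\varepsilon<\varepsilon_0$.
\end{Theorem}

Taking $(p,q)=(2,1)$ gives \cite[Theorem 1.2]{GGN}.

\subsection{General homogeneous varieties}
Let ${\sf G}\subset\operatorname{GL}_n$ be a connected semisimple $\Q$-group,
$G={\sf G}(\R)^0$, and $X^0=Gx_0$ with $x_0\in\Z^n$. Let $H$ be a connected
semisimple Lie subgroup of $G$ which is \emph{totally non-compact}: its
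projection to each simple factor of $G$ has non-compact closure. Let
$F:\R^n\to\R^m$ be a polynomial map whose restriction to $X^0$ is $H$-invariant,
and put $F_g=F\circ g^{-1}$.

\begin{Theorem}\label{th:affine}
There is $\kappa>0$ such that for every $\xi\in F(X^0)$ and almost every
$g\in G$,
$$
\|F_g(x)-\xi\|<\varepsilon,\quad \|x\|<\varepsilon^{-\kappa}
\quad\text{with $x\in X^0\cap\Z^n$}
$$
is solvable for all sufficiently small $\varepsilon>0$.
\end{Theorem}

\begin{Theorem}\label{th:cone}
If the stabiliser of the line $[x_0]$ is a proper parabolic $\Q$-subgroup of
${\sf G}$ and $F(0)=0$, then the conclusion of Theorem \ref{th:affine} also
holds for $\xi=0$.
\end{Theorem}

These statements contain \cite[Theorems 1.7 and 1.8]{GGN}, where it is implicit
that regular values are attained and that the parabolic subgroup is proper. We
do not need $\xi$ to be regular, or $H$ to be defined over $\Q$.

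The proofs in \cite{GGN} use Clozel's theorem on property $(\tau)$, the
Burger--Sarnak restriction principle, an effective mean ergodic theorem and
volume asymptotics in $H$. Our only spectral input is the gap for the transitive
action of $G$ itself on its quotient by a lattice (Theorem \ref{th:lattice}).
The passage from $G$ to $H$, which is the essential step, is proved directly.
Our exponent in Theorems \ref{th:affine}--\ref{th:cone} is not the spectral
exponent computed in the proofs in \cite{GGN}. In particular, we do not recover
the sharp exponents of the further examples
\cite[Theorems 1.3, 1.5 and 1.6]{GGN}.

\subsection{Outline of the proof}
Write $x=(y,z)\in\Z^{n-1}\times\Z$. After completing the square,
$Q(x)\approx\xi$ becomes a condition $z+\alpha\cdot y\approx\theta(y)$ which is
linear in a parameter $\alpha$ of the form. We vary only $\alpha$. The
conditions attached to non-proportional vectors $y$ are then pairwise
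independent, whatever the function $\theta$ may be. This independence is
familiar from the Khintchine--Groshev theorem \cite{Sp}, and averaging over
shears goes back to proofs of the Minkowski--Hlawka theorem. As in
\cite{GGN,AM}, we finish with a second moment bound and the Borel--Cantelli
lemma.

For Theorems \ref{th:affine}--\ref{th:cone}, we show that a spectral gap for $G$
passes to a copy of $\SL_2(\R)$ in $H$. The standard expansion argument for
graphs \cite{AlM} then completes the proof. For semisimple groups this passage
is a known consequence of the decay of matrix coefficients; see \cite{KM,Sh}.
Our argument is as follows. From almost invariant vectors we produce a vector
whose logarithmic frequencies lie in a window of width about $r$, and which a
diagonal element of length $4r$ hardly moves. The Mautner argument shows that
such a vector cannot exist.

Several ingredients of this argument are borrowed. The localisation is modelled
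on the IMS formula \cite{Si}, and frequency decompositions are used for spectral
gaps in \cite{BG}. Lemma \ref{l:tripod} is in the spirit of Bourgain's theorem
on embeddings of trees \cite{Bo2}. Lemma \ref{l:smooth} uses the easy half of
the ball--box theorem \cite{NSW}, which we prove in the case needed.

\subsection{Structure of the paper}
Sections \ref{sec:torus}--\ref{sec:quad} contain the whole proof of Theorem
\ref{th:quad}. Sections \ref{sec:gap}--\ref{sec:gen} are independent of them and
prove Theorems \ref{th:affine}--\ref{th:cone}. In each case it suffices to solve
\begin{equation}\label{eq:dyadic}
\|F(x)-\xi\|<2^{-j-1},\quad \|x\|<2^{j\kappa}
\end{equation}
for all large integers $j$, since this gives \eqref{eq:main} for
$2^{-j-1}\le\varepsilon\le2^{-j}$.

\section{A shrinking target problem on the torus}\label{sec:torus}

\begin{Lemma}\label{l:torus}
Fix $d\ge2$ and a closed cube $\Omega\subset\R^d\setminus\{0\}$ with sides
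parallel to the axes. Let $T$ be sufficiently large, $0<\delta<1$, and
$\theta:T\Omega\to\R$ any function. The set of $\alpha\in\R^d/\Z^d$ for which
$$
|z+\alpha\cdot y-\theta(y)|<\delta/2
\quad\text{with $y\in T\Omega\cap\Z^d$, $z\in\Z$}
$$
has no solution is of measure $\ll_\Omega(\delta T^d)^{-1}$.
\end{Lemma}

\begin{proof}
Let $s$ be the side of $\Omega$. At most $(sT/k+1)^d$ integral points of
$T\Omega$ are divisible by $k$, and there are none unless $k\ll T$. So the
number $N$ of primitive vectors in $T\Omega$ satisfies
$$
N\ge\Big(1-\sum_{k\ge2}k^{-d}\Big)(sT)^d-O(T^{d-1}\log T)\gg T^d.
$$
Since $T\Omega$ is convex and omits $0$, it contains no pair of opposite
vectors. Thus any two distinct primitive $y,y'\in T\Omega$ are linearly
independent. The homomorphism $\alpha\mapsto(\alpha\cdot y,\alpha\cdot y')$ from
$\R^d/\Z^d$ to $\R^2/\Z^2$ is then onto, so it preserves Haar measure.

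Hence the $N$ events
$\operatorname{dist}(\alpha\cdot y-\theta(y),\Z)<\delta/2$ have probability
$\delta$ and are pairwise independent. The number of them that occur has mean
$N\delta$ and variance at most $N\delta$. By Chebyshev's inequality, it vanishes
with probability at most $(N\delta)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{th:quad}}\label{sec:quad}

\begin{proof}[Proof of Theorem \ref{th:quad}]
Call a form \emph{good} if \eqref{eq:dyadic} has a non-zero integral solution
for all large $j$. This is a Borel condition. For $\alpha\in\R^{n-1}$, put
$$
Q_\alpha(y,z)=Q(y,z+\alpha\cdot y),\qquad (y,z)\in\R^{n-1}\times\R.
$$
Each map $Q\mapsto Q_\alpha$ is a diffeomorphism of $\mathcal Q(p,q;\ell)$, and
$c:=Q(0,1)$ is non-zero for almost every $Q$. By Fubini's theorem, it is enough
to fix $Q$ with $c\ne0$ and show that $Q_\alpha$ is good for almost every
$\alpha$.

Completing the square, and translating the parameter $\alpha$, we may write
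$$
Q_\alpha(y,z)=c\big((z+\alpha\cdot y)^2-R(y)\big),
$$
where the quadratic form $R$ does not depend on $\alpha$. As $Q$ is indefinite,
$R$ is positive on some closed cube $\Omega$. For large $T$ and $y\in T\Omega$,
the number $\theta(y)=\sqrt{R(y)+\xi/c}$ is real and $O(T)$, and
\begin{equation}\label{eq:factor}
Q_\alpha(y,z)-\xi=c\,u\,(u+2\theta(y)),
\quad\text{where } u=z+\alpha\cdot y-\theta(y).
\end{equation}

Choose $\kappa'$ with $1/(n-2)<\kappa'<\kappa$, and apply Lemma \ref{l:torus}
with $T=2^{j\kappa'}$ and $\delta=(j2^jT)^{-1}$. The exceptional set has measure
$\ll j\,2^{-j((n-2)\kappa'-1)}$, which is summable in $j$. By the
Borel--Cantelli lemma, for almost every $\alpha$ and all large $j$ there is
$x=(y,z)\in\Z^n$ with $y\in T\Omega$ and $|u|<\delta/2$. Then $x\ne0$,
$\|x\|\ll_\alpha2^{j\kappa'}$, and \eqref{eq:factor} gives
$$
|Q_\alpha(x)-\xi|\ll\delta T=2^{-j}/j.
$$
Hence $Q_\alpha$ is good.
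\end{proof}

For completeness, we check the known fact that the exponent is optimal. For a
unit vector $v$, the function $Q\mapsto Q(v)$ has no critical point on
$\mathcal Q(p,q;\ell)$: its gradient is a matrix of rank one, while that of the
determinant has rank $n$. So within a compact set of forms, the condition
$|Q(x)-\xi|<\varepsilon$ has measure $\ll\varepsilon\|x\|^{-2}$. The sum over
$0<\|x\|<T$ is $\ll\varepsilon T^{n-2}$. Now take $\varepsilon=2^{-j}$ and
$T=2^{(j+1)\kappa}$ with $\kappa<1/(n-2)$. By the Borel--Cantelli lemma, for
almost every $Q$ the system has no solution once $\varepsilon$ is small.

\section{Unitary representations and spectral gap}\label{sec:gap}

A unitary representation on $\cH$ has a \emph{spectral gap} if, for some compact
subset $S$ of the group, $\max_{s\in S}\|sv-v\|\gg\|v\|$ for all $v\in\cH$.

\begin{Prop}\label{p:gap}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. Let
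$\iota:\SL_2(\R)\to G$ be a Lie homomorphism such that no proper ideal of
$\mathfrak g$ contains $d\iota(\mathfrak{sl}_2)$. If a unitary representation of
$G$ has a spectral gap, then so does its composition with $\iota$.
\end{Prop}

We fix such a representation on $\cH$ and omit $\iota$ from the notation. Put
$$
K=\operatorname{SO}(2),\qquad a_t=\operatorname{diag}(e^t,e^{-t}),\qquad
S=\bigcup_{0\le t\le1}Ka_tK.
$$
The set $S$ is compact and symmetric, and it contains $K$. Our first lemma says
that displacement by $a_t$ grows sublinearly in $t$.

\begin{Lemma}\label{l:tripod}
If $\|sv-v\|\le\delta$ for all $s\in S$, then
$\|hv-v\|\le7\cdot3^{N/2}\delta$ for all integers $N\ge0$ and all
$h\in Ka_{2^N}K$.
\end{Lemma}

\begin{proof}
The function $\rho(h)=\|hv-v\|$ is subadditive. Let $t\ge0$, and let $k\in K$
have order three. The vectors $w_i=k^ia_tv-v$, $i=0,1,2$, have norm at most
$\rho(a_t)+\delta$, and their mutual distances all equal $\rho(a_{-t}ka_t)$.
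Since $\sum_{i<j}\|w_i-w_j\|^2\le3\sum_i\|w_i\|^2$, we get
$$
\rho(a_{-t}ka_t)\le\sqrt3\,(\rho(a_t)+\delta).
$$
The Euclidean operator norm of the matrix $a_{-t}ka_t$ lies between
$\frac{\sqrt3}2e^{2t}$ and $e^{2t}$, so $a_{2t}\in S\,a_{-t}ka_t\,K$. Therefore
$\rho(a_{2t})\le\sqrt3\rho(a_t)+4\delta$, and hence
$$
\rho(a_{2t})+6\delta\le\sqrt3\,(\rho(a_t)+6\delta).
$$
Iterate from $\rho(a_1)\le\delta$, and use $\rho(h)\le\rho(a_{2^N})+2\delta$.
\end{proof}

Next we define frequencies. Write $\mathfrak g=V\oplus\mathfrak z$, where
$\mathfrak z$ is the space of $\SL_2(\R)$-fixed vectors and $V$ is the sum of
the non-trivial irreducible submodules. Since $[\mathfrak z,V]\subset V$, the
space $V+[V,V]$ is an ideal. It contains $d\iota(\mathfrak{sl}_2)$, so
\begin{equation}\label{eq:step2}
\mathfrak g=V+[V,V].
\end{equation}
An irreducible module is spanned by the $K$-orbit of a highest weight vector.
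We may therefore choose a basis $Y_1,\ldots,Y_d$ of $V$, elements $k_i\in K$ and
integers $m_i\ge1$ with
\begin{equation}\label{eq:contract}
\operatorname{Ad}(k_ia_{-t}k_i^{-1})Y_i=e^{-m_it}Y_i.
\end{equation}

Let $\nabla$ be the closure of the operator $v\mapsto(Y_1v,\ldots,Y_dv)$ on
smooth vectors, and let $D=(\nabla^*\nabla)^{1/2}$, so that
$\|Dv\|=\|\nabla v\|$. Write $\cH_I$ for the spectral subspace of $D$ attached
to an interval $I$. Finally, put
$$
E_t=\{\exp(\tau Y_i):\,|\tau|\le t,\ 1\le i\le d\},\qquad
\omega(t,v)=\max_{g\in E_t}\|gv-v\|.
$$
For smooth $v$, and hence for all $v$ in the domain of $D$, we have
\begin{equation}\label{eq:D}
\omega(t,v)\le t\|Dv\|\qquad\text{and}\qquad
\|Dsv\|\ll\|Dv\|\quad(s\in S).
\end{equation}
The second bound holds because $\operatorname{Ad}(s)$ preserves $V$.

\begin{Lemma}\label{l:smooth}
We have $\ker D=0$. Moreover, there is $C$ such that
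$\|v\|\le C\omega(C/R,v)$ for all $R>0$ and $v\in\cH_{[R,\infty)}$.
\end{Lemma}

\begin{proof}
Consider the boxes
$$
B_t=\Big\{\exp\Big(t\sum_ix_iY_i+t^2W\Big):\,
|x_i|\le1,\ W\in\mathfrak z,\ \|W\|\le1\Big\}.
$$
We first show that for some small $t_0>0$,
\begin{equation}\label{eq:box}
\|gv-v\|\ll\omega(t,v)\qquad\text{for $v\in\cH$, $0<t\le t_0$ and $g\in B_t$.}
\end{equation}
By \eqref{eq:step2}, we can complete $Y_1,\ldots,Y_d$ to a basis of
$\mathfrak g$ by brackets $[Y'_j,Y''_j]$, where $Y'_j,Y''_j$ are among the
$Y_i$. Put
$$
\Psi_t(x,y)=\prod_ie^{t^2x_iY_i}\,
\prod_je^{ty_jY'_j}e^{tY''_j}e^{-ty_jY'_j}e^{-tY''_j},
\qquad |x_i|,|y_j|\le1.
$$
By the Campbell--Hausdorff formula, $t^{-2}\log\Psi_t$ converges in $C^1$, as
$t\to0$, to the linear isomorphism
$(x,y)\mapsto\sum x_iY_i+\sum y_j[Y'_j,Y''_j]$. By the inverse function theorem,
its image contains a fixed neighbourhood of $0$ for all small $t$. Taking
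bounded powers, we see that every element $\exp(O(t^2))$ is a product of $O(1)$
elements of $E_t$. Every element of $B_t$ has the form
$\prod_i\exp(tx_iY_i)\cdot\exp(O(t^2))$, so \eqref{eq:box} follows.

Each compact subset of $G$ lies in a power of $B_{t_0}$. The spectral gap of $G$
thus gives $\|v\|\ll\omega(t_0,v)$ for all $v$. By \eqref{eq:D}, $\ker D=0$.

We claim that for every $v\in\cH$ and $t>0$ there is a smooth vector $w$ with
\begin{equation}\label{eq:mollify}
\|v-w\|\le C_1\omega(t,v),\qquad \|Dw\|\le C_1\|v\|/t,
\end{equation}
where $C_1$ is independent of $v$ and $t$. For $t\ge t_0$, take $w=0$. For
$t<t_0$, fix a non-zero smooth function $\phi(x,W)\ge0$ supported in
$\{|x_i|<1,\ \|W\|<1\}$. Let $\phi_t$ be the corresponding function on $B_t$,
and set
$$
w=\Big(\int_G\phi_t(g)\,dg\Big)^{-1}\int_G\phi_t(g)\,gv\,dg,
$$
using left Haar measure. The first bound follows from \eqref{eq:box}. In
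exponential coordinates, the right-invariant field defined by $Y_i$ equals
$Y_i+O(t)$ on $B_t$. The derivatives of $\phi_t$ are $O(t^{-1})$ along $V$ and
$O(t^{-2})$ along $\mathfrak z$, so its derivative along this field is
$O(t^{-1})$. Since $\int\phi_t\gg\operatorname{vol}(B_t)$, the second bound
follows.

If $v\in\cH_{[R,\infty)}$, then projecting $w$ to this subspace gives
$\|v\|\le\|v-w\|+R^{-1}\|Dw\|$. Apply \eqref{eq:mollify} with $t=2C_1/R$, and
take $C=2C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $r=2^N$ be large and $h_i=k_ia_{-4r}k_i^{-1}\in Ka_{4r}K$. Implied constants
below do not depend on $N$.

\emph{Step 1: vectors with frequencies in a window are moved.}
Conjugating by $h_i$ and using \eqref{eq:contract} gives the Mautner inequality
$$
\omega(t,v)\le\omega(e^{-4r}t,v)+2\max_i\|h_iv-v\|.
$$
Let $\nu\in\Z$ and $v\in\cH_{[e^{\nu-r},e^{\nu+r}]}$. Lemma \ref{l:smooth} and
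\eqref{eq:D} now yield
$$
\|v\|\le C\omega(Ce^{r-\nu},v)\le C^2e^{-2r}\|v\|+2C\max_i\|h_iv-v\|.
$$
As $r$ is large, it follows that
\begin{equation}\label{eq:moved}
\|v\|^2\ll\sum_i\|h_iv-v\|^2\qquad\text{for }v\in\cH_{[e^{\nu-r},e^{\nu+r}]}.
\end{equation}

\emph{Step 2: modulation preserves almost invariance.}
Suppose that $\SL_2(\R)$ has no spectral gap. Choose a unit vector $f$ with
$\|sf-f\|\le1/r$ for all $s\in S$. For $j\in\Z$, let $P_j$ be the projection
onto $\cH_{[e^j,e^{j+1})}$. Then $\sum_jP_j=1$, since $\ker D=0$. For $s\in S$,
$$
\|P_{j+l}\,s\,P_j\|\ll e^{-|l|}.
$$
This follows from \eqref{eq:D} when $l\ge0$, and by taking adjoints when $l<0$.
By orthogonality, $T_l=\sum_jP_{j+l}\,s\,P_j$ satisfies the same bound, and
$s=\sum_lT_l$. For the unitary operators
$U_\theta=\sum_je^{\mathrm ij\theta}P_j$, we deduce
$$
\|U_\theta^{-1}sU_\theta-s\|
=\Big\|\sum_l(e^{-\mathrm il\theta}-1)T_l\Big\|\ll|\theta|.
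$$
Thus $\|sU_\theta f-U_\theta f\|\ll|\theta|+1/r$ for $s\in S$, and Lemma
\ref{l:tripod} gives
\begin{equation}\label{eq:fixed}
\|h_iU_\theta f-U_\theta f\|^2\ll3^N(\theta^2+r^{-2}).
\end{equation}

\emph{Step 3: localisation.}
Let $\Phi(\theta)=\sum_{|l|<r}(1-|l|/r)e^{\mathrm il\theta}$ be the Fej\'er
kernel. All integrals below are over $[-\pi,\pi]$ with respect to
$d\theta/2\pi$. Parseval's identity gives $\int\Phi^2\gg r$ and
$\int|1-e^{\mathrm i\theta}|^2\Phi^2=2/r$. Hence
$\int\theta^2\Phi^2\ll r^{-2}\int\Phi^2$.

The $\nu$-th Fourier coefficient of $\theta\mapsto\Phi(\theta)U_\theta f$ is
$$
f_\nu=\sum_{|l|<r}(1-|l|/r)P_{\nu-l}f\in\cH_{[e^{\nu-r},e^{\nu+r}]}.
$$
By Parseval's identity, \eqref{eq:moved} and \eqref{eq:fixed},
\begin{align*}
\int\Phi^2=\sum_\nu\|f_\nu\|^2
&\ll\sum_i\sum_\nu\|h_if_\nu-f_\nu\|^2\\
&=\sum_i\int\Phi^2\,\|h_iU_\theta f-U_\theta f\|^2
\ll\frac{3^N}{r^2}\int\Phi^2.
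\end{align*}
So $1\ll(3/4)^N$, which is false for large $N$.
\end{proof}

\section{Proofs of Theorems \ref{th:affine}--\ref{th:cone}}\label{sec:gen}

By the theorem of Borel and Harish-Chandra \cite{BHC},
$\Gamma={\sf G}(\Z)\cap G$ is a lattice in $G$. Let $\mu$ be the invariant
probability measure on $Z=\Gamma\backslash G$. We quote the following fact,
which involves neither $H$ nor $F$.

\begin{Theorem}[{\cite[Theorem 1]{BC}; see also \cite[Lemma 3]{Be}}]
\label{th:lattice}
If $\Gamma$ is a lattice in a Lie group $G$, then the representation of $G$ on
the space $L^2_0(\Gamma\backslash G)$ of functions of mean zero has a spectral
gap.
\end{Theorem}

Each non-compact simple factor of $\operatorname{Lie}(H)$ contains a copy of
$\mathfrak{sl}_2(\R)$. Embed $\mathfrak{sl}_2(\R)$ diagonally in their sum.
Since $G$ is linear, this embedding integrates to $\iota:\SL_2(\R)\to H$. An
ideal of $\mathfrak g$ containing $d\iota(\mathfrak{sl}_2)$ contains all these
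factors. If it were proper, $H$ would have compact image in some simple factor
of $G$, contrary to assumption. So Proposition \ref{p:gap} applies to
$L^2_0(Z)$. We obtain a compact symmetric set $S\subset H$ containing the
identity, and $c\in(0,1)$, such that
\begin{equation}\label{eq:gap}
\max_{s\in S}\|sf-f\|^2\ge2c\|f\|^2\qquad\text{for all $f\in L^2_0(Z)$.}
\end{equation}

\begin{Prop}\label{p:target}
For every $M>1$ there is $\kappa_0>0$ with the following property. Let
$O_j\subset G$ be open sets with $\mu(\Gamma O_j)\gg M^{-j}$. For almost every
$g\in G$ and all large $j$, there are $o\in O_j$ and $x\in X^0\cap\Z^n$ such
that
$$
F_g(x)=F(o^{-1}x_0),\qquad \|x\|\ll_g2^{j\kappa_0}\|o^{-1}x_0\|.
$$
\end{Prop}

\begin{proof}
Let $A\subset Z$ be open with $p=\mu(A)>0$, and let $f=1_A-p$. Then
$\|f\|^2=p(1-p)$ and $\|sf-f\|^2=2\mu(As^{-1}\setminus A)$. So \eqref{eq:gap}
gives $\mu(AS)\ge p+cp(1-p)$, whence
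$$
\frac{1-\mu(AS)}{\mu(AS)}\le\frac{(1-p)(1-cp)}{p(1+c-cp)}
\le\frac1{1+c}\cdot\frac{1-p}p.
$$
Choose an integer $k$ with $(1+c)^k\ge2M$. Iterating, we get
$1-\mu(\Gamma O_jS^{kj})\ll2^{-j}$. By the Borel--Cantelli lemma, for almost
every $g$ and all large $j$ we can write $g=\gamma oh$ with $\gamma\in\Gamma$,
$o\in O_j$ and $h\in S^{kj}$.

Put $x=\gamma x_0$. Then $g^{-1}x=h^{-1}o^{-1}x_0$, which gives the equality.
The inequality holds if $2^{\kappa_0}$ bounds the operator norms of the elements
of $S^k$.
\end{proof}

Write $B(\eta)=\{\exp W:\,W\in\mathfrak g,\ \|W\|<\eta\}$.

\begin{proof}[Proof of Theorem \ref{th:affine}]
Choose $g_0\in G$ with $F(g_0^{-1}x_0)=\xi$, and let $O_j=g_0B(4^{-j})$. These
sets inject into $Z$ for large $j$, so $\mu(\Gamma O_j)\gg4^{-j\dim G}$. For
$o\in O_j$ we have $\|o^{-1}x_0\|\ll1$ and $\|F(o^{-1}x_0)-\xi\|\ll4^{-j}$.
Proposition \ref{p:target} with $M=4^{\dim G}$ gives \eqref{eq:dyadic} for
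$F_g$, with any $\kappa>\kappa_0$. This range does not depend on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
The group $G$ has no compact factors, so it is generated by unipotent
one-parameter subgroups. Their orbits are polynomial curves, and $G$ does not
fix $x_0$, so $Gx_0$ is unbounded. On the other hand, $G[x_0]$ is compact. Hence
the stabiliser of $[x_0]$ in $G$ does not act on $x_0$ only by signs. Taking a
power of a suitable element, we find $b\in G$ with $b^{-1}x_0=\lambda x_0$ and
$|\lambda|\le1/4$.

Let $L=2\|\operatorname{Ad}(b)\|$ and $O_j=b^jB(L^{-j})$. Then
$O_jO_j^{-1}\subset B(2^{-j})^2$, which meets $\Gamma$ trivially for large $j$.
So $O_j$ injects into $Z$, and $\mu(\Gamma O_j)\gg L^{-j\dim G}$. For $o\in O_j$
we have $\|o^{-1}x_0\|\ll4^{-j}$. Since $F(0)=0$, also
$\|F(o^{-1}x_0)\|\ll4^{-j}$. Proposition \ref{p:target} with $M=L^{\dim G}$ now
gives \eqref{eq:dyadic} for $F_g$ and $\xi=0$, with $\kappa=\kappa_0$.
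\end{proof}

\end{document}
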